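\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Global Biharmonic Alt-Caffarelli Minimizers]{Global Minimizers of the Biharmonic Alt-Caffarelli Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
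We study global minimizers of $\int(\Delta u)^2+|\{u>0\}|$ in $\R^n$. If $\{u\le0\}$ is bounded and nonempty, then it is an ellipsoid or a point, and $u$ is given by an explicit integral. Paraboloids and cylinders occur as well, and no further shape is possible for a minimizer that approaches a subcritical quadratic form at a power rate. We also determine all homogeneous minimizers in every dimension. The free boundary of a subharmonic minimizer with quadratic growth is a quadric if $n\le5$, and this fails for each $n\ge6$. The main tool is a sharp bound for the volume of a compact set in terms of the second moments of its equilibrium measure.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and Context}
Dipierro, Karakhanyan and Valdinoci \cite{DKV} introduced the energy
\begin{equation*}
\E(u,\Omega):=\int_\Omega(\Delta u)^2\dd x+|\{x\in\Omega:u(x)>0\}|
\end{equation*}
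as a fourth order counterpart of the functional of Alt and Caffarelli \cite{AC}. For positive Navier data in the plane, M\"uller \cite{Mu} proved that minimizers cross the zero level transversally along finitely many $C^2$-curves, and he computed the radial minimizers. Optimal regularity in this setting was obtained in \cite{Mu2}. These arguments depend on the dimension being two.

In higher dimensions, the usual way to understand a free boundary is to rescale. The limits are \emph{global minimizers}, defined on all of $\R^n$. The homogeneous ones are models for singular points, and the others describe how a singularity can be resolved on a smaller scale. One therefore wants to classify both.

For the classical obstacle problem this has been achieved. Compact coincidence sets of global solutions are ellipsoids, a result that goes back to Dive in 1931. The unbounded case was settled by Eberle, Shahgholian and Weiss \cite{ESW} and by Eberle, Figalli and Weiss \cite{EFW}, where the history can be found. The comparison principle is central to these works. Through a link with the obstacle problem, ellipsoids also appear in a vectorial Bernoulli problem, see \cite{SV}.

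In the fourth order case, recent progress concerns the two-sided functional, which has $|\{u\ne0\}|$ in place of $|\{u>0\}|$. Lamboley and Nahon \cite{LN} listed the candidates for homogeneous minimizers in the plane, and De Philippis, Hirsch and Nahon \cite{DHN} proved $C^{1,1}$-regularity. Grunau and M\"uller \cite{GM} exhibited global minimizers in every dimension. They also showed that their half-space solution does not minimize $\E$. For $\E$ itself we know of no earlier classification in dimension $n\ge3$. The functional is not convex, there is no comparison principle, and the symmetrization used in \cite{Mu} can only detect radial minimizers.

We show that the global problem for $\E$ can nevertheless be solved explicitly, and that its free boundaries are again quadrics. We also locate the point at which the analogy with \cite{EFW} ends.

\subsection{Model and Main Results}
Throughout, $n\ge2$. A \emph{test function} is a compactly supported element of $W^{2,2}(\R^n)$.

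\begin{definition}[Global Minimizers]
A function $u\in W^{2,2}_{loc}(\R^n)$ is a \emph{global minimizer} if $\E(u,U)\le\E(u+\zeta,U)$ for every ball $U$ and every test function $\zeta$ supported in $U$.
\end{definition}

Global minimizers are continuous, see Lemma \ref{lem:measure}. For a symmetric matrix $A$ we write $P_A(x):=\frac12x\cdot Ax$.

\begin{definition}[Quadric Solutions]\label{def:quadric}
For a symmetric matrix $Q\ge0$ let
\begin{equation*}
d_Q(t):=\det(I+tQ)^{-1/2},\qquad \tau(Q):=\frac18\int_0^\infty t\,d_Q(t)\dd t .
\end{equation*}
The number $\tau(Q)$ is finite if and only if $\operatorname{rank}Q\ge5$. In this case we set
\begin{equation*}
\A(Q):=Q-\frac18\int_0^\infty t\,d_Q(t)\,Q(I+tQ)^{-1}\dd t .
\end{equation*}
We call $\A(Q)$ \emph{subcritical} if $\tau(Q)<1$ and \emph{critical} if $\tau(Q)=1$. Let $\Q$ be the set of convex quadratic polynomials $q$ for which either $\tau(D^2q)<1$, or $\tau(D^2q)=1$ and $\{q\le0\}\neq\emptyset$. For $q\in\Q$ with $Q=D^2q$ define
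\begin{equation}\label{eq:uq}
u_q:=q-\frac18\int_0^\infty t\,d_Q(t)\,(q_t)_+\dd t,\qquad
q_t(x):=\min_{y\in\R^n}\Big(q(y)+\frac{|x-y|^2}{2t}\Big).
\end{equation}
\end{definition}

The quadrics $\{q_t=0\}$ are confocal, so \eqref{eq:uq} is a relative of the classical formulas for potentials of ellipsoids, cf.\ \cite{KL}. Our main result is

\begin{theorem}[Classification of Global Minimizers]\label{thm:main}
For each $q\in\Q$ the function $u_q$ is a global minimizer and $\{u_q\le0\}=\{q\le0\}$. Conversely, let $u$ be a global minimizer that satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The set $\{u\le0\}$ is bounded and nonempty.
\item[(b)] $u=P_A+O(|x|^\gamma)$ as $|x|\to\infty$, for a subcritical $A$ and some $\gamma<2$.
\end{enumerate}
Then $u=u_q$ for some $q\in\Q$.
\end{theorem}

In case (a) nothing is assumed about growth, symmetry or regularity of the free boundary. The conclusion is that $n\ge5$ and that $\{u\le0\}$ is an ellipsoid or a point. Ellipsoids of every shape occur, since $\tau(\lambda Q)=\lambda^{-2}\tau(Q)$. In case (b) one finds in addition the paraboloids, the cylinders over these sets, and the empty set.

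\begin{theorem}[Homogeneous Minimizers]\label{thm:cones}
The positively $2$-homogeneous global minimizers are exactly the quadratic forms $P_A$ for which either $A\le0$, or $A=\A(Q)$ for some $Q\ge0$ with $\tau(Q)\le1$.
\end{theorem}

For example, $a(x_1^2+\dots+x_k^2)$ with $a>0$ is a global minimizer if and only if
\begin{equation}\label{eq:radial}
k\ge5\qquad\text{and}\qquad a^2\ge\frac{2}{k^2(k-2)(k-4)},
\end{equation}
and strict inequality corresponds to the subcritical case.

Minimizers with Navier boundary conditions are subharmonic; the proof in \cite[Section 2]{Mu} works in any dimension. Their rescaled limits inherit this property. Within the subharmonic class, quadratic growth alone forces rigidity precisely up to dimension five.

\begin{theorem}[The Critical Dimension]\label{thm:dim}
Consider subharmonic global minimizers $u$ with $|u(x)|\le C(1+|x|^2)$ and $\partial\{u>0\}\ne\emptyset$.
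\begin{enumerate}
\item If $n\le4$ there are none. If $n=5$, each of them equals some $u_q$, and $\{u\le0\}$ is an ellipsoid or a point.
\item For each $n\ge6$ there is one for which $\{u\le0\}$ is disconnected. It satisfies $u=P_A+O(|x|^2/\log^2|x|)$ with a subcritical $A$.
\end{enumerate}
\end{theorem}

In particular, the power rate in Theorem \ref{thm:main}(b) cannot be replaced by $o(|x|^2)$.

Our substitute for the comparison principle is a geometric inequality.

\begin{theorem}[Area Theorem]\label{thm:area}
Let $n\ge3$ and let $K\subset\R^n$ be compact with $|K|>0$. Let $\sigma$ be its Newtonian equilibrium probability measure and $\Sigma:=\int x\otimes x\dd\sigma$. Then $\Sigma>0$ and
\begin{equation*}
|K|\le|E_\Sigma|,\qquad\text{where}\quad E_\Sigma:=\{x:x\cdot\Sigma^{-1}x\le n\}.
\end{equation*}
Equality holds for every centered ellipsoid, and equality implies that $K=E_\Sigma$ up to a null set.
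\end{theorem}

For planar continua the corresponding statement follows from Gronwall's area theorem. The closest result we know in higher dimensions is due to Clark and Laugesen \cite{CL}: among sets of given capacity, balls minimize the radial moments of the equilibrium measure. Our proof follows the level sets of the equilibrium potential, as in \cite{PS,AM}. The difference is that our monotone quantity is constant on every confocal family of ellipsoids, and not only on concentric balls.

Section \ref{sec:prelim} collects basic facts. Theorem \ref{thm:area} is proved in Section \ref{sec:area}. In Section \ref{sec:sharp} we use it to find the best constant in $|\{w\ge P_A\}|\le\beta\int(\Delta w)^2$. This gives the minimality of $u_q$ and Theorem \ref{thm:cones} in Section \ref{sec:min}. Theorems \ref{thm:main} and \ref{thm:dim} are proved in Sections \ref{sec:main} and \ref{sec:dim}.

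\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\|\cdot\|$ for the $L^2$-norm on the whole space and $a_\pm:=\max(\pm a,0)$. For a test function $\zeta$ let
\begin{align*}
\V(u;\zeta)&:=\int\big(\chi_{\{u+\zeta>0\}}-\chi_{\{u>0\}}\big)\dd x,\\
\D(u;\zeta)&:=2\int\Delta u\,\Delta\zeta\dd x+\|\Delta\zeta\|^2+\V(u;\zeta).
\end{align*}
Thus $u$ is a global minimizer if and only if $\D(u;\zeta)\ge0$ for all test functions. Global minimizers, and also the family $(u_q)_{q\in\Q}$, are preserved by rigid motions and by the rescaling $u^R(x):=R^{-2}u(Rx)$.

Let $\Gamma$ and $F$ be the radial fundamental solutions of $-\Delta$ and $\Delta^2$. For $n=2$ one has $F=\frac1{8\pi}|x|^2\log|x|$, for $n=3,4$ one has $F=O(|x|)$ at infinity, and for $n\ge5$ one has $F=c_n|x|^{4-n}$ with $c_n>0$. For $n\ge5$ let $\dot H^2$ be the completion of $C_0^\infty(\R^n)$ in the norm $\|\Delta w\|=\|D^2w\|$. It consists of all $w\in L^{2n/(n-4)}$ with $\Delta w\in L^2$. We will use the Hardy-Rellich inequality
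\begin{equation}\label{eq:rellich}
\int\Big(\frac{w^2}{|x|^4}+\frac{|\nabla w|^2}{|x|^2}\Big)\dd x\le C\|D^2w\|^2\qquad\forall w\in\dot H^2 .
\end{equation}

\subsection{Variational Inequalities}
The first lemma is essentially contained in \cite{DKV,Mu}.

\begin{lemma}[The Biharmonic Measure]\label{lem:measure}
Let $u$ be a global minimizer. Then $u$ is continuous, and $\mu:=-2\Delta^2u$ is a nonnegative Radon measure supported in $\{u=0\}$ with $\mu(B_r(x))\le C_nr^{n-2}$. Every locally uniformly bounded family of global minimizers is locally equicontinuous.
\end{lemma}
\begin{proof}
If $0\le\eta\in C_0^\infty$ and $t>0$, then $\V(u;-t\eta)\le0$. Letting $t\to0$ in $\D(u;-t\eta)\ge0$ gives $\mu\ge0$. Now let $\eta=1$ on $B_1$ and $\zeta=r^2\eta((\cdot-x)/r)$. Then
\[
r^2\mu(B_r(x))\le\int\zeta\dd\mu\le\|\Delta\zeta\|^2+|\supp\zeta|\le Cr^n .
\]
By this bound, for any ball $U$ the potential $F*(\mu\llcorner U)$ is bounded and Lipschitz in $U$, with constants independent of $u$. Since $u+\frac12F*(\mu\llcorner U)$ is biharmonic in $U$, the continuity statements follow. Finally, if $\zeta\in C_0^\infty(\{u\ne0\})$, then $\V(u;t\zeta)=0$ for small $|t|$, and so $\int\zeta\dd\mu=0$.
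\end{proof}

\begin{lemma}[Passing to Limits]\label{lem:limit}
Let $u_j,u\in W^{2,2}_{loc}$ with $u_j\to u$ in $L^1_{loc}$, and let $\kappa\ge0$. If $\D(u_j;\zeta)\ge\kappa\|\Delta\zeta\|^2$ for all $\zeta\in C_0^\infty$, then $\D(u;\zeta)\ge\kappa\|\Delta\zeta\|^2$ for all test functions.
\end{lemma}
\begin{proof}
Let $U\supset\supp\zeta$ be an open ball and $0\le\eta\in C_0^\infty(\R^n)$ with $\{\eta>0\}=U$. If $v_j\to u$ and $\zeta_j\to\zeta$ almost everywhere and $\supp\zeta_j\subset U$, then Fatou's lemma gives
\[
\limsup_{j\to\infty}\V(v_j;\zeta_j-\varepsilon\eta)\le\V(u;\zeta)\qquad\forall\varepsilon>0 .
\]
For smooth $\zeta$ we use this along a subsequence with $v_j=u_j$ and $\zeta_j=\zeta$. The remaining terms of $\D$ converge after an integration by parts, and we let $\varepsilon\to0$. For general $\zeta$ we repeat the argument with $v_j=u$ and with mollifications $\zeta_j$ of $\zeta$.
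\end{proof}

\begin{lemma}[Competitors of Finite Energy]\label{lem:finite}
Let $n\ge5$, let $p$ be a polynomial of degree at most two and let $w\in\dot H^2$. If $p-w$ is a global minimizer and $|\{w\ge p\}|<\infty$, then
\begin{equation}\label{eq:finite}
\|\Delta w\|^2-|\{w\ge p\}|\le\|\Delta\tilde w\|^2-|\{\tilde w>p\}|\qquad\forall\tilde w\in\dot H^2 .
\end{equation}
\end{lemma}
\begin{proof}
Denote the left hand side by $\mathcal J(w)$. For $\zeta\in C_0^\infty$ we have $\mathcal J(w-\zeta)-\mathcal J(w)=\D(p-w;\zeta)\ge0$. Let $\zeta\to w-\tilde w$ in $\dot H^2$ and almost everywhere, and apply Fatou's lemma.
\end{proof}

\begin{lemma}[Expansion of the Measure Term, Proof in Appendix \ref{app}]\label{lem:expansion}
Let $k\ge5$, $M>0$ and $h(x)=H(|x|)$ on $\R^k$, where $H\in C^{1,1}([0,\infty))$, $H'(0)=0$ and $M/2\le H''\le2M$. Set $\nu_h:=|\nabla h|^{-1}\mathcal H^{k-1}\llcorner\{h=0\}$ if $H(0)<0$, and $\nu_h:=0$ otherwise. Then every test function satisfies
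\[
\Big|\V(h;\zeta)-\int\zeta\dd\nu_h\Big|\le C_kM^{-2}\|D^2\zeta\|^2 .
\]
\end{lemma}

\section{The Area Theorem}\label{sec:area}
Let $K,\sigma,\Sigma$ be as in Theorem \ref{thm:area}. Put $\varphi:=\Gamma*\sigma$ and $T:=\sup\varphi$, and let $U$ be the unbounded component of $\R^n\setminus K$. We use the following classical facts, see \cite{La}. The number $T$ is finite, $\nabla\varphi\in L^2$, and $\varphi/\Gamma\to1$ at infinity. In $U$ the function $\varphi$ is harmonic and $0<\varphi<T$. Outside $U$ one has $\varphi=T$ quasi-everywhere, hence almost everywhere for both $\sigma$ and Lebesgue measure. For $0<t<T$ define
\begin{equation*}
V(t):=|\{\varphi>t\}|,\qquad s(t):=2\int(\varphi-t)_+\dd x=2\int_t^TV,\qquad S(t):=\Sigma+s(t)I .
\end{equation*}

\begin{prop}[Monotonicity Formula]\label{prop:mono}
The function $V/\sqrt{\det S}$ is nonincreasing on $(0,T)$. One has $\Sigma>0$ and
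\begin{equation}\label{eq:mono}
\frac{|K|}{\sqrt{\det\Sigma}}\le\frac{V(t)}{\sqrt{\det S(t)}}\le n^{n/2}|B_1|\qquad\forall t\in(0,T).
\end{equation}
If the first inequality is an equality for all $t$, then $K=E_\Sigma$ up to a null set and
\begin{equation}\label{eq:phi}
\varphi(x)=\frac1{2|K|}\int_0^\infty d_{\Sigma^{-1}}(s)\,\chi_{\{x\cdot(\Sigma+sI)^{-1}x<n\}}\dd s\qquad\text{for a.e. }x .
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: Two identities.} Let $g$ be a bounded Borel function with compact support in $(0,T)$. Put $G(t)=\int_0^tg$ and $H(t)=\int_0^tG$. Then $G(\varphi)$ and $H(\varphi)$ lie in $W^{1,2}$ and have compact support. An integration by parts gives
\begin{equation}\label{eq:id1}
\int g(\varphi)\,x_i\,\partial_j\varphi\dd x=-\delta_{ij}\int G(\varphi)\dd x=-\delta_{ij}\int_0^TgV\dd t .
\end{equation}
Next we test $-\Delta\varphi=\sigma$ with $x_ix_jG(\varphi)$. Since $\varphi=T$ holds $\sigma$-almost everywhere,
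\[
G(T)\Sigma_{ij}=\int g(\varphi)x_ix_j|\nabla\varphi|^2\dd x+\int\nabla H(\varphi)\cdot\nabla(x_ix_j)\dd x .
\]
The last integral equals $-2\delta_{ij}\int H(\varphi)\dd x=-\delta_{ij}\int_0^Tgs\dd t$. Hence
\begin{equation}\label{eq:id2}
\int g(\varphi)\,x_ix_j|\nabla\varphi|^2\dd x=\int_0^TgS_{ij}\dd t .
\end{equation}

\emph{Step 2: Monotonicity.} On $U$ consider the vector field $a(x):=V(\varphi(x))S(\varphi(x))^{-1}x$ and the function
\[
\Theta:=|a|^2|\nabla\varphi|^2+2a\cdot\nabla\varphi+1=\big(|a||\nabla\varphi|-1\big)^2+2\big(|a||\nabla\varphi|+a\cdot\nabla\varphi\big)\ge0 .
\]
Let $0<t_1<t_2<T$. By \eqref{eq:id2} and \eqref{eq:id1}, the integrals of $|a|^2|\nabla\varphi|^2$ and of $-a\cdot\nabla\varphi$ over $\{t_1<\varphi\le t_2\}$ are both equal to $\int_{t_1}^{t_2}V^2\tr S^{-1}\dd t$. Therefore
\begin{equation}\label{eq:defect}
V(t_1)-V(t_2)-\int_{t_1}^{t_2}V^2\tr S^{-1}\dd t=\int_{\{t_1<\varphi\le t_2\}}\Theta\dd x\ge0 .
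\end{equation}
Since $S'=-2VI$, we find almost everywhere
\[
(\log V)'\le-V\tr S^{-1}=\tfrac12(\log\det S)' .
\]
As $\log V$ is nonincreasing and $S$ is locally Lipschitz, $V/\sqrt{\det S}$ is nonincreasing.

As $t\to T$ we have $V(t)\to|\R^n\setminus U|\ge|K|$ and $S(t)\to\Sigma$. As $t\to0$, let $R$ be the radius at which $\Gamma=t$. Then $V(t)=(1+o(1))|B_1|R^n$. Since $\mathrm{d}t=-R^{1-n}\dd R/(n|B_1|)$, it follows that
\begin{equation}\label{eq:sasym}
s(t)=(1+o(1))R^2/n .
\end{equation}
So $V/\sqrt{\det S}\to n^{n/2}|B_1|$. This proves $\det\Sigma>0$ and \eqref{eq:mono}.

\emph{Step 3: Equality.} In the equality case $V=n^{n/2}|B_1|\sqrt{\det S}$ on $(0,T)$, and $|K|=|\R^n\setminus U|=|E_\Sigma|$. The left hand side of \eqref{eq:defect} then vanishes. So $\Theta=0$, and thus $a+|a|^2\nabla\varphi=0$, almost everywhere in $U$. The function $\Psi(x):=x\cdot S(\varphi(x))^{-1}x$ is locally Lipschitz in $U$, and
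\[
\nabla\Psi=\frac2{V(\varphi)}\big(a+|a|^2\nabla\varphi\big)=0 .
\]
Since $U$ is connected, \eqref{eq:sasym} gives $\Psi\equiv n$. In particular $U\cap E_\Sigma=\emptyset$. Hence $K$, $E_\Sigma$ and $\R^n\setminus U$ agree up to null sets.

Finally we use $s$ as the independent variable. Then $V=|K|/d_{\Sigma^{-1}}(s)$ and $t=\int_{s(t)}^\infty\frac{\mathrm{d}s}{2V}$. On $U$ we obtain \eqref{eq:phi} from $\Psi\equiv n$. Almost everywhere on $E_\Sigma$, both sides of \eqref{eq:phi} equal $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
Since $|E_\Sigma|=n^{n/2}|B_1|\sqrt{\det\Sigma}$, the inequality and the rigidity follow from Proposition \ref{prop:mono}. The equilibrium measure of an ellipsoid $L\overline{B_1}$ is the image under $L$ of the uniform measure on $\partial B_1$, cf.\ \cite{KL}. In this case $\Sigma=LL^T/n$ and $E_\Sigma=L\overline{B_1}$.
\end{proof}

For $n\ge5$ the first inequality in \eqref{eq:mono} yields the estimate that we will need:
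\begin{equation}\label{eq:L2}
\|\varphi\|^2=\int_0^Ts(t)\dd t=\int_0^\infty\frac{s\dd s}{2V}\le\frac1{2|K|}\int_0^\infty s\,d_{\Sigma^{-1}}(s)\dd s=\frac{4\tau(\Sigma^{-1})}{|K|}.
\end{equation}
If equality holds here, then we are in the equality case of Proposition \ref{prop:mono}.

\section{A Sharp Inequality for the Measure Term}\label{sec:sharp}

\subsection{Confocal Integrals}
Let $q=P_Q+b\cdot x+c$ with $Q\ge0$ and $\tau(Q)<\infty$. With $J_t:=(I+tQ)^{-1}$ one computes
\begin{equation}\label{eq:qt}
q_t=P_{QJ_t}+J_tb\cdot x+c-\tfrac t2\,b\cdot J_tb .
\end{equation}
Put $Z_q:=\int_0^\infty t\,d_Q\,(q_t)_+\dd t$, so that $u_q=q-\frac18Z_q$. We have $q_t\le q$, with strict inequality where $\nabla q\ne0$. Consequently, for $q\in\Q$,
\begin{equation}\label{eq:sign}
u_q=q\ \text{ on }\{q\le0\},\qquad 0<u_q\le q\ \text{ on }\{q>0\}.
\end{equation}
If $\{q\le0\}\ne\emptyset$, then \eqref{eq:sign} also holds with $q-Z_q/(8\tau(Q))$ in place of $u_q$, whatever the value of $\tau(Q)$.

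\begin{lemma}[Laplacian of the Confocal Integral]\label{lem:Z}
One has $\Delta Z_q=2\int_0^\infty d_Q\,\chi_{\{q_t>0\}}\dd t$. In particular $Z_q\in W^{2,2}_{loc}$.
\end{lemma}
\begin{proof}
By \eqref{eq:qt}, $\partial_tq_t=-\frac12|\nabla q_t|^2$ and $\Delta q_t=-2d_Q'/d_Q$. So every smooth function $g$ satisfies
\[
d_Q\,\Delta g(q_t)=-2\,\partial_t\big(d_Q\,g'(q_t)\big).
\]
Multiply by $t$ and integrate by parts over $(0,R)$. Let $g$ tend to $(\cdot)_+$ with $0\le g'\le1$, and then let $R\to\infty$. The boundary term vanishes because $R\,d_Q(R)\to0$.
\end{proof}

For the rest of this section let $n\ge5$. For $Q>0$ define
\[
\A^*(Q):=Q-\frac1{8\tau(Q)}\int_0^\infty t\,d_Q\,QJ_t\dd t .
\]
The map $\A^*$ is $1$-homogeneous, and
\begin{equation}\label{eq:Astar}
0<\A^*(Q)\le Q,\qquad\A(Q)=(1-\tau(Q))\,Q+\tau(Q)\,\A^*(Q).
\end{equation}

\begin{lemma}[The Extremal Functions]\label{lem:extremal}
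Let $Q>0$, $\tau=\tau(Q)$, and $q=P_Q-\lambda$ with $\lambda\ge0$. Then $w_q:=\frac1{8\tau}\int_0^\infty t\,d_Q\,(q_t)_-\dd t$ is continuous, lies in $\dot H^2$, and satisfies
\begin{gather}
P_{\A^*(Q)}-w_q=q-\frac{Z_q}{8\tau},\label{eq:w1}\\
-\Delta w_q=\frac1{4\tau}\int_0^\infty d_Q\,\chi_{\{q_t<0\}}\dd t,\qquad\tau\|\Delta w_q\|^2=|\{q\le0\}|.\label{eq:w2}
\end{gather}
\end{lemma}
\begin{proof}
Identity \eqref{eq:w1} follows from $(q_t)_+=q_t+(q_t)_-$ and \eqref{eq:qt}. The formula for $\Delta w_q$ follows from Lemma \ref{lem:Z} and $\int_0^\infty t\,d_Q\,\Delta q_t\dd t=2\int_0^\infty d_Q\dd t$. The sets $\{q_t<0\}$ increase with $t$ and have measure $|\{q\le0\}|/d_Q(t)$. Hence
\[
16\tau^2\|\Delta w_q\|^2=2\int_0^\infty\!\!\int_0^rd_Q(r)\,d_Q(t)\,|\{q_t<0\}|\dd t\dd r=16\tau\,|\{q\le0\}| .
\]
For large $|x|$, the inequality $q_t(x)<0$ forces $t\ge c|x|^2$. So $w_q=O(|x|^{4-n})$, and $w_q\in\dot H^2$.
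\end{proof}

\subsection{The Best Constant}
For $A>0$ define
\begin{equation}\label{eq:beta}
\beta(A):=\sup_{\Sigma>0}\frac{16\,\tau(\Sigma^{-1})}{(\tr A\Sigma)^2}.
\end{equation}
The function $\Sigma\mapsto\tau(\Sigma^{-1})$ is $2$-homogeneous. Differentiating $d_{\Sigma^{-1}}(t)^2=\det\Sigma/\det(\Sigma+tI)$ and using Euler's relation, we get
\begin{equation}\label{eq:grad}
2\nabla_\Sigma\log\tau(\Sigma^{-1})=\A^*(\Sigma^{-1}),\qquad\tr\big(\A^*(\Sigma^{-1})\Sigma\big)=4 .
\end{equation}

\begin{lemma}[The Finite-Dimensional Problem]\label{lem:beta}
\leavevmode
\begin{enumerate}
\item Every $A>0$ equals $\A^*(Q)$ for some $Q>0$, and $\beta(\A^*(Q))=\tau(Q)$.
\item A matrix $A>0$ is subcritical if and only if $\beta(A)<1$, and critical if and only if $\beta(A)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in\R^n$ let
\[
L(z):=\log\tau(\diag(e^{-z_i}))=\log\frac18\int_\R\exp\Big(2r-\frac12\sum_i\log(1+e^{r-z_i})\Big)\dd r .
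\]
The integrand is log-concave in $(r,z)$. Marginals of log-concave functions are log-concave \cite{Pr}, so $L$ is concave.

Let $Q=\diag(b_i)$ and $\A^*(Q)=\diag(a_i^*)$. By \eqref{eq:grad}, the positive numbers $p_i:=a_i^*/(4b_i)$ add up to one, and $\partial_iL=2p_i$ at the point corresponding to $Q$. Concavity and the inequality of arithmetic and geometric means give, for all $s_i>0$,
\[
\tau(\diag(s_i^{-1}))\le\tau(Q)\prod_i(b_is_i)^{2p_i}\le\frac{\tau(Q)}{16}\Big(\sum_ia_i^*s_i\Big)^2 .
\]
The eigenvalues $s_i$ of any $\Sigma>0$ can be ordered so that $\sum_ia_i^*s_i\le\tr(\A^*(Q)\Sigma)$. Thus $\beta(\A^*(Q))\le\tau(Q)$, and $\Sigma=Q^{-1}$ gives equality.

Now let $A=\diag(a_i)>0$. For $\lambda\in[0,1]$ the function
\[
z\mapsto\sum_ia_ie^{z_i}-(1-\lambda)\sum_iz_i-2\lambda L(z)
\]
is strictly convex. It is coercive uniformly in $\lambda$, because $L(z)\le L(0)+\frac2n\sum_iz_i$. So its minimum point depends continuously on $\lambda$. The corresponding matrix $Q_\lambda=\diag(e^{-z_i})$ solves
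\[
A=(1-\lambda)Q_\lambda+\lambda\A^*(Q_\lambda).
\]
Taking $\lambda=1$ completes the proof of (1).

Suppose that $\beta(A)\le1$. Since $\tau(Q_0)>0$ and $\tau(Q_1)=\beta(A)$, there is $\lambda\in(0,1]$ with $\tau(Q_\lambda)=\lambda$. By \eqref{eq:Astar}, $A=\A(Q_\lambda)$ is subcritical or critical. Conversely, if $\tau(Q)\le1$, then \eqref{eq:Astar} gives $\A(Q)\ge\A^*(Q)$, with equality if $\tau(Q)=1$. Hence $\beta(\A(Q))\le\tau(Q)$, with equality if $\tau(Q)=1$. This proves (2).
\end{proof}

For $Q=bI$ one finds $\tau(Q)=1/(2b^2(n-2)(n-4))$ and $\A^*(Q)=\frac{4b}nI$, which leads to the constant in \eqref{eq:radial}.

\begin{prop}[Sharp Inequality]\label{prop:sharp}
Let $A>0$. Every continuous $w\in\dot H^2$ satisfies
\begin{equation}\label{eq:sharp}
|\{w\ge P_A\}|\le\beta(A)\|\Delta w\|^2 .
\end{equation}
If $A=\A^*(Q)$, then equality holds for the functions $w_q$ of Lemma \ref{lem:extremal}.
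\end{prop}
\begin{proof}
Let $K\subset\{w\ge P_A\}$ be compact with $|K|>0$, and let $\sigma,\varphi,\Sigma$ be as in Section \ref{sec:area}. The identity $\int w\dd\sigma=-\int\varphi\Delta w\dd x$ holds on $C_0^\infty$. It extends to continuous $w\in\dot H^2$ by cutting off and mollifying. With \eqref{eq:L2} we obtain
\begin{equation}\label{eq:chain}
\frac12\tr A\Sigma\le\int w\dd\sigma\le\|\varphi\|\|\Delta w\|\le2\Big(\frac{\tau(\Sigma^{-1})}{|K|}\Big)^{1/2}\|\Delta w\| .
\end{equation}
So $|K|\le\beta(A)\|\Delta w\|^2$, which gives \eqref{eq:sharp}. By \eqref{eq:w1} and the sentence after \eqref{eq:sign}, $\{w_q\ge P_A\}=\{q\le0\}$. Equality now follows from \eqref{eq:w2} and Lemma \ref{lem:beta}.
\end{proof}

\section{Minimality and Homogeneous Minimizers}\label{sec:min}
If $Q=Q'\oplus0$ on $\R^k\times\R^{n-k}$ with $Q'>0$ and $k\ge5$, then $\tau(Q)=\tau(Q')$ and $\A(Q)=\A(Q')\oplus0$. We write $x=(x',y)$ for such a splitting.

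\begin{prop}[Quantitative Minimality]\label{prop:min}
Let $q\in\Q$ and $Q=D^2q$. Then every test function satisfies
\begin{gather}
\D(u_q;\zeta)\ge(1-\tau(Q))\|\Delta\zeta\|^2,\label{eq:strict}\\
\Big|\V(u_q;\zeta)+2\int\Delta u_q\Delta\zeta\dd x\Big|\le C\|\Delta\zeta\|^2,\label{eq:twosided}
\end{gather}
where $C$ depends only on $Q$. In particular $u_q$ is a global minimizer.
\end{prop}
\begin{proof}
Write $\tau=\tau(Q)$. By Lemma \ref{lem:limit} it suffices to prove \eqref{eq:strict} for smooth $\zeta$. Suppose first that $Q>0$. After a translation, $q=P_Q-\lambda$.

Let $\lambda\ge0$ and put $u^*:=P_{\A^*(Q)}-w_q$. By \eqref{eq:w1} and $\tau\le1$ we have $u^*\le u_q$, and both functions have the positivity set $\{q>0\}$. Proposition \ref{prop:sharp} gives
\begin{align*}
\V(u_q;\zeta)\ge\V(u^*;\zeta)&=|\{q\le0\}|-|\{w_q-\zeta\ge P_{\A^*(Q)}\}|\\
&\ge\tau\|\Delta w_q\|^2-\tau\|\Delta(w_q-\zeta)\|^2\\
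&=2\tau\int\Delta w_q\Delta\zeta\dd x-\tau\|\Delta\zeta\|^2 .
\end{align*}
Since $u_q+\tau w_q$ is a quadratic polynomial, this is \eqref{eq:strict}. If $\lambda<0$, then $u_q=P_{\A(Q)}+(1-\tau)|\lambda|\ge P_{\A^*(Q)}$, and the same computation applies with $0$ in place of $w_q$.

For general $Q$ let $q^\varepsilon=q+\varepsilon|x|^2$. Then $\tau(D^2q^\varepsilon)<\tau$, and $u_{q^\varepsilon}\to u_q$ in $L^1_{loc}$ by dominated convergence. Lemma \ref{lem:limit} yields \eqref{eq:strict}.

We turn to \eqref{eq:twosided}. After an affine change of $x'$, whose linear part depends only on $Q$, each slice $q(\cdot,y)$ equals $\frac12|x'|^2$ plus a constant. By Lemma \ref{lem:expansion} and Fubini's theorem there is a linear functional $\mathcal L$ with $\V(q;\zeta)\le\mathcal L(\zeta)+C\|\Delta\zeta\|^2$. Moreover $\V(u_q;\zeta)\le\V(q;\zeta)$ by \eqref{eq:sign}. Together with minimality this gives
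\[
-2\int\Delta u_q\Delta\zeta\dd x-\|\Delta\zeta\|^2\le\V(u_q;\zeta)\le\mathcal L(\zeta)+C\|\Delta\zeta\|^2 .
\]
Replacing $\zeta$ by $t\zeta$ and letting $t\to0$ from both sides shows that the two linear terms agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
If $A\le0$, then $\D(P_A;\zeta)\ge\|\Delta\zeta\|^2$. If $A=\A(Q)$ with $\tau(Q)\le1$, then $P_A=u_{P_Q}$ is a global minimizer by Proposition \ref{prop:min}.

Conversely, let $u$ be a $2$-homogeneous global minimizer. Its spherical means have the form $cr^2$, so $\int\eta\dd\mu=0$ for all radial $\eta\in C_0^\infty$. As $\mu\ge0$, we get $\mu=0$. Hence $u$ is smooth, and $u=P_A$ for some $A$. If $P_A$ changed sign, it would have a zero with nonvanishing gradient. A bump function $\eta\ge0$ at that point would give $\D(P_A;-t\eta)\le Ct^2-ct<0$ for small $t>0$.

It remains to treat $A=A'\oplus0$ with $A'>0$ of size $k\ge1$. We claim that
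\begin{equation}\label{eq:slice}
|\{w\ge P_{A'}\}|\le\|\Delta w\|^2\qquad\forall w\in C_0^\infty(\R^k).
\end{equation}
For $k=n$ this is minimality. For $k<n$, test with $-w(x')\eta_R(y)$, where $\eta_R=1$ on $B_R$, $\supp\eta_R\subset B_{R+1}$ and $\|\eta_R\|_{C^2}\le C$. Then divide by $R^{n-k}$ and let $R\to\infty$.

If $k\le4$, there are $w_j\in C_0^\infty(\R^k)$ with $w_j=1$ on $B_1$ and $\|\Delta w_j\|\to0$: take dilated cutoffs for $k\le3$ and logarithmic cutoffs for $k=4$. This contradicts \eqref{eq:slice}, so $k\ge5$. By \eqref{eq:slice} and Lemma \ref{lem:limit}, $P_{A'}$ is a global minimizer in $\R^k$. Write $A'=\A^*(Q')$ and let $q=P_{Q'}-1$. Then \eqref{eq:finite} with $w=0$ and $\tilde w=w_q$ reads
\[
0\le\big(\beta(A')^{-1}-1\big)|\{q\le0\}| .
\]
So $\beta(A')\le1$, and Lemma \ref{lem:beta} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
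The first assertion follows from Proposition \ref{prop:min} and \eqref{eq:sign}. We prove case (b) of the converse first, since it is used in case (a).

\subsection{Subcritical Asymptotics}
Fix $Q\ge0$ with $\tau=\tau(Q)<1$, and put $P:=P_{\A(Q)}$ and $Y:=\ker Q$. The space $Y$ has codimension $k\ge5$, and $P>0$ outside $Y$. For an affine function $\ell(x)=b\cdot x+c$ we write $|\ell|_*:=|b|+|c|$ and $u_{[\ell]}:=u_{P_Q+\ell}$.

\begin{lemma}[Matching the Affine Part]\label{lem:match}
One has $|u_{[\ell]}-P|\le3(|c|+|b||x|)$. If $v_j\to P$ in $L^2(B_1)$, then for large $j$ there are affine functions $\ell_j\to0$ such that $v_j-u_{[\ell_j]}$ is orthogonal in $L^2(B_1)$ to all affine functions.
\end{lemma}
\begin{proof}
Let $q=P_Q+\ell$, $\ell_t:=J_tb\cdot x+c$ and $e_t:=(q_t)_+-P_{QJ_t}$. Then
\[
u_{[\ell]}-P=\ell-\frac18\int_0^\infty t\,d_Q\,e_t\dd t .
\]
Since $0\le P_{QJ_t}\le|x|^2/(2t)$, formula \eqref{eq:qt} gives
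\[
|e_t|\le|\ell_t|+\min\Big(\frac{t|b|^2}2,\frac{|x|^2}{2t}\Big)\le|c|+\frac32|b||x| .
\]
This proves the first claim. For fixed $t$ and $x\notin Y$ we have $e_t=\ell_t+O(|b|^2)$ as $\ell\to0$. By dominated convergence, $\ell\mapsto u_{[\ell]}$ is continuous into $L^2(B_1)$ and
\[
u_{[\ell]}-P=\Lambda\ell+o(|\ell|_*)\ \text{ in }L^2(B_1),\qquad\Lambda\ell:=\ell-\frac18\int_0^\infty t\,d_Q\,\ell_t\dd t .
\]
The linear map $\Lambda$ is invertible, because $|\ell-\Lambda\ell|_*\le\tau|\ell|_*$. Let $\Pi$ be the orthogonal projection of $L^2(B_1)$ onto the affine functions. For large $j$ the map $\ell\mapsto\ell-\Lambda^{-1}\Pi(u_{[\ell]}-v_j)$ sends the closed ball of radius $2|\Lambda^{-1}\Pi(v_j-P)|_*$ into itself. Brouwer's theorem provides a fixed point $\ell_j$.
\end{proof}

The next estimate holds however small the difference of the two minimizers is, and it requires no information on the free boundary of $v$.

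\begin{lemma}[Caccioppoli Inequality for Differences]\label{lem:cacc}
Let $v$ be a global minimizer, let $\ell$ be affine and $\phi:=v-u_{[\ell]}$. Then $\|\phi\|_{W^{2,2}(B_1)}\le C\|\phi\|_{L^2(B_2)}$, where $C$ depends only on $Q$.
\end{lemma}
\begin{proof}
Write $u=u_{[\ell]}$ and let $1\le r<R\le2$. Choose cutoffs $\eta\in C_0^\infty(B_R)$ and $\xi\in C_0^\infty(B_R\setminus\overline{B_r})$ with values in $[0,1]$, such that $\eta=1$ on $B_r$ and $\xi=1$ on $\{0<\eta<1\}$. Their derivatives of order $i$ can be bounded by $C(R-r)^{-i}$. Adding $\D(v;-\eta\phi)\ge0$ to \eqref{eq:strict} with $\zeta=\eta\phi$ gives
\[
(1-\tau)\|\Delta(\eta\phi)\|^2\le-2\int\Delta(\eta\phi)\,\Delta((1-\eta)\phi)\dd x+X,
\]
where
\[
X=\int\big(\chi_{\{u+\eta\phi>0\}}+\chi_{\{u+(1-\eta)\phi>0\}}-\chi_{\{u+\phi>0\}}-\chi_{\{u>0\}}\big)\dd x .
\]
Whatever $\phi$ is, this integrand vanishes where $\eta\in\{0,1\}$. So we may replace $\phi$ by $\psi:=\xi\phi$ in $X$, and obtain
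\[
X=\V(u;\eta\psi)+\V(u;(1-\eta)\psi)-\V(u;\psi).
\]
Apply \eqref{eq:twosided} to each term. The linear parts cancel, so $X\le C(\|\Delta(\eta\psi)\|^2+\|\Delta\psi\|^2)$. With $f(r):=\int_{B_r}|D^2\phi|^2\dd x$ we arrive at
\[
f(r)\le C\big(f(R)-f(r)\big)+C\int_{B_R}\Big(\frac{|\nabla\phi|^2}{(R-r)^2}+\frac{\phi^2}{(R-r)^4}\Big)\dd x .
\]
Now add $Cf(r)$ to both sides (Widman's hole filling) and estimate the gradient term by interpolation. This yields
\[
f(r)\le\theta f(R)+C(R-r)^{-4}\|\phi\|^2_{L^2(B_2)}
\]
for some $\theta<1$. The iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} gives $f(1)\le C\|\phi\|^2_{L^2(B_2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
As in \cite{EFW}, we compare $u$ with a matching explicit solution. In place of an ordering argument we use a scaling argument of the type found in \cite{Si}.

We may assume that $1<\gamma<2$. The rescalings $v_j(x):=j^{-2}u(jx)$ satisfy $|v_j-P|\le Cj^{\gamma-2}(1+|x|^\gamma)$. Let $\ell_j$ be given by Lemma \ref{lem:match} and put $\phi_j:=v_j-u_{[\ell_j]}$. If $\phi_j\equiv0$ for some $j$, we are done. Otherwise
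\[
m_j:=\sup_{R\ge1}R^{-\gamma}\Big(\fint_{B_R}\phi_j^2\dd x\Big)^{1/2}\in(0,\infty).
\]
Choose $R_j\ge1$ at which at least half of this supremum is reached, and let $\psi_j(x):=\phi_j(R_jx)/(m_jR_j^\gamma)$. Then
\begin{equation}\label{eq:growth}
\fint_{B_1}\psi_j^2\dd x\ge\frac14,\qquad\fint_{B_R}\psi_j^2\dd x\le R^{2\gamma}\quad\text{for }R\ge1/R_j .
\end{equation}
The function $\psi_j$ is a multiple of $v_j^{R_j}-u_{[\ell_j]}^{R_j}$. By the rescaled versions of Lemma \ref{lem:cacc}, $(\psi_j)$ is bounded in $W^{2,2}_{loc}$. A subsequence converges in $L^2_{loc}$ to some $\psi\in W^{2,2}_{loc}$, and $\psi\not\equiv0$.

Both $v_j^{R_j}$ and $u_{[\ell_j]}^{R_j}$ converge to $P$ locally uniformly. On compact subsets of $\R^n\setminus Y$ they are therefore positive for large $j$, and hence biharmonic. So $\psi$ is biharmonic outside $Y$. A cutoff of the $\varepsilon$-neighborhood of $Y$ has local $W^{2,2}$-norm $O(\varepsilon^{(k-4)/2})$, so $\psi$ is biharmonic in $\R^n$. By \eqref{eq:growth} and Liouville's theorem, $\psi$ is affine.

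If $R_j\to\infty$ along a subsequence, then $\fint_{B_R}\psi^2\le R^{2\gamma}$ for all $R>0$. Since $\gamma>1$, this forces $\psi\equiv0$. Otherwise we may assume $R_j\to R_\infty<\infty$. Then $\psi$ is orthogonal to the affine functions on $B_{1/R_\infty}$, and again $\psi\equiv0$. Both cases are contradictory.
\end{proof}

\subsection{Bounded Nonpositivity Sets}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $K:=\{u\le0\}$.

\emph{Step 1: Behavior at infinity.} The measure $\mu$ has compact support. Put $w:=\frac12F*\mu$. Then $p:=u+w$ is biharmonic in $\R^n$ and $p\ge-C(1+|x|^{5/2})$. The mean of a biharmonic function over $B_R$ has the form $p(0)+cR^2$, so $\fint_{B_R}|p|=O(R^{5/2})$. Hence $p$ is a polynomial of degree at most two. If $n=2$, the positivity of $u$ near infinity now forces $\mu=0$. So $w=O(|x|)$ in every dimension. It follows that $u^R\to P_A$ locally uniformly as $R\to\infty$, where $A=D^2p\ge0$.

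Suppose that $A=0$. Then $u\le CR$ on $B_R$ for $R\ge1$. Take $\zeta=-CR\,\eta(\cdot/R)$, where $\eta\ge0$ is a cutoff equal to one on $B_1$. Then
\[
\D(u;\zeta)\le C'R+C'R^{n-2}-|B_R\setminus K|,
\]
which is negative for large $R$. Thus $A\ne0$. By Lemma \ref{lem:limit} and Theorem \ref{thm:cones}, $A$ is subcritical or critical. In particular $n\ge5$. So $w$ is nonnegative, continuous and in $\dot H^2$, and $D^iw=O(|x|^{4-n-i})$ at infinity. Since $p\ge u$ is bounded below, a translation achieves $p=P_A+c$.

\emph{Step 2: $A$ is positive definite.} Suppose that $A=A'\oplus0$ with $A'>0$ of size $k<n$. As $p\ge u>0$ far out on $\ker A$, we have $c>0$. We use \eqref{eq:finite} with $\tilde w=0$, and then \eqref{eq:sharp} on almost every slice $\R^k\times\{y\}$. This gives
\[
\|\Delta w\|^2\le|K|\le|\{w\ge P_A\}|\le\|\Delta_{x'}w\|^2 .
\]
By Plancherel's theorem this is possible only for $w=0$. But then $K=\emptyset$, a contradiction.

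\emph{Step 3: The critical case.} If $A$ is subcritical, case (b) applies. So let $A=\A(Q)=\A^*(Q)$ with $\tau(Q)=\beta(A)=1$.

Suppose that $c<0$, and let $q=P_Q-\lambda$ with $\lambda>0$. By \eqref{eq:w1} we have $\{w_q>p\}\supset\{q<-c\}$. So for $\tilde w=w_q$ the right hand side of \eqref{eq:finite} is at most $-|\{\lambda<P_Q<\lambda-c\}|$. This tends to $-\infty$ as $\lambda\to\infty$, which is impossible. Hence $c\ge0$, and $\tilde w=0$ gives $\|\Delta w\|^2\le|K|$.

If $w=0$, then $c=0$ because $K\ne\emptyset$, and $u=P_A=u_{P_Q}$. Otherwise $|K|>0$. Let $\sigma,\varphi,\Sigma$ belong to $K=\{w\ge P_A+c\}$. As in \eqref{eq:chain},
\[
\frac12\tr A\Sigma+c\le-\int\varphi\Delta w\dd x\le\|\varphi\|\|\Delta w\|\le\|\varphi\|\,|K|^{1/2}\le2\tau(\Sigma^{-1})^{1/2}\le\frac12\tr A\Sigma .
\]
So $c=0$ and equality holds throughout. This has three consequences.
\begin{itemize}
\item $-\Delta w$ is a positive multiple of $\varphi$, and $\|\Delta w\|^2=|K|$.
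\item Equality holds in \eqref{eq:L2}, so $|K|=|E_\Sigma|$ and $\varphi$ is given by \eqref{eq:phi}.
\item $\Sigma$ attains the supremum in \eqref{eq:beta}, so $\A^*(\Sigma^{-1})=4A/\tr A\Sigma$ by \eqref{eq:grad}.
\end{itemize}
Put $\lambda:=\frac14\tr A\Sigma=\tau(\Sigma^{-1})^{1/2}$ and $q(x):=\frac\lambda2(x\cdot\Sigma^{-1}x-n)$. Then $\tau(D^2q)=1$, $\A^*(D^2q)=A$, and
\[
q_t(x)=\tfrac\lambda2\big(x\cdot(\Sigma+\lambda tI)^{-1}x-n\big).
\]
By \eqref{eq:w2} and \eqref{eq:phi}, $-\Delta w_q$ is also a positive multiple of $\varphi$, and $\|\Delta w_q\|^2=|E_\Sigma|=|K|$. Therefore $w=w_q$, and \eqref{eq:w1} shows that $u=u_q$.
\end{proof}

\section{Proof of Theorem \ref{thm:dim}}\label{sec:dim}

\subsection{Rigidity up to Dimension Five}

\begin{proof}[Proof of Theorem \ref{thm:dim}(1)]
The function $\Delta u$ is nonnegative and superharmonic in $\R^n$. So its means over $B_R$ decrease to $a:=\inf\Delta u$, and $\Delta u^R\to a$ in $L^1_{loc}$ as $R\to\infty$. By Lemma \ref{lem:measure}, every sequence $R_j\to\infty$ has a subsequence along which $u^{R_j}$ converges locally uniformly. The limit has Laplacian $a$ and is bounded by $C|x|^2$, so it is a form $P_A$ with $\tr A=a$. By Lemma \ref{lem:limit} it is a global minimizer.

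Let $a>0$. Then Theorem \ref{thm:cones} shows that $n=5$ and that every such limit is positive definite. Hence $\{u\le0\}$ is bounded, and Theorem \ref{thm:main}(a) applies.

Let $a=0$. Then Theorem \ref{thm:cones} shows that every limit vanishes, so $m(R):=\sup_{B_R}u_+=o(R^2)$. Test $u^R$ with $-R^{-2}m(R)\eta$, where $\eta\ge0$ is a cutoff equal to one on $B_1$. With the bound on $\mu$ from Lemma \ref{lem:measure} we find $|\{u>0\}\cap B_R|=o(R^n)$. The mean value inequality for $u_+$ now gives $m(R/2)\le m(R)/8$ for all large $R$. This is compatible with quadratic growth only if $m\equiv0$. But then $\partial\{u>0\}=\emptyset$.
\end{proof}

\subsection{A Counterexample in Dimension Six}
Let $x=(x',y)\in\R^5\times\R$ and $P=\frac M2|x'|^2$ with $M$ large. Our minimizer will be negative in two thin horns around the $y$-axis. The biharmonic measure on the distant parts of the horns bends $u$ downward along the axis, and this in turn sustains the horns.

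\begin{proof}[Proof of Theorem \ref{thm:dim}(2)]
All constants, including those in $O(\cdot)$ and $\asymp$, are independent of $M$. Put $\delta:=M^{-5/2}$ and $e(y):=(1+\delta\log y)^{-2}$ for $y\ge1$. For large $M$ the function $e$ decreases and $y\,e(y)$ increases.

\emph{Step 1: A fixed point problem.} Let $\mathcal X$ be the set of all $u\in C^{1,1}(\R^6)$ that depend only on $|x'|$ and $|y|$ and satisfy $u(0,1)=0$ and $|D^2(u-P)|\le M/2$ in the operator norm. Let $\mathcal Y$ be the set of Lipschitz functions $\omega$ on $[1,\infty)$ with
\[
\omega(1)=1,\qquad C_0^{-1}\le\frac{y^4\omega'(y)}{\delta(y^2-1)^{3/2}}\le C_0\quad\text{a.e.},
\]
where $C_0$ will be fixed shortly. The set $\mathcal X\times\mathcal Y$ is convex, and it is compact in $C^1_{loc}\times C_{loc}$.

Given $(u,\omega)\in\mathcal X\times\mathcal Y$ and $y\ge1$, put $\varepsilon(y):=\omega(y)^{-2}$ and $g_0(y):=\varepsilon(y)(y^2-1)$. Let $g(y)$ be the point of $[\frac12g_0(y),2g_0(y)]$ closest to $-u(0,y)$. The function
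\[
h_y(x'):=u(x',y)-u(0,y)-g(y)
\]
satisfies the hypotheses of Lemma \ref{lem:expansion}. The measure $\nu_{h_y}$ is uniformly distributed on a sphere. Its radius $\rho(y)$ and its mass $m(y)$ satisfy
\[
\rho^2\asymp g_0/M,\qquad m\asymp\rho^3/M\asymp\delta g_0^{3/2},
\]
with constants that do not depend on $C_0$. We can therefore fix $C_0$ so that
\[
\tilde\omega(y):=1+\frac{3c_6}2\int_1^y\frac{m(z)}{\varepsilon(z)^{3/2}z^4}\dd z
\]
always lies in $\mathcal Y$. From now on $\varepsilon\asymp e$, and thus
\begin{equation}\label{eq:mbounds}
\rho(z)^2\le\frac{Ce(z)z^2}M,\qquad m(z)\le C\delta e(z)^{3/2}z^3,\qquad\int_y^\infty\frac{m(z)}{z^4}\dd z\le Ce(y).
\end{equation}
Let $\mu$ be the measure on $\R^6$ whose slice at height $z$ is $\nu_{h_{|z|}}$ for $|z|\ge1$ and zero otherwise. Define
\[
w(x):=\frac14\int\big(F(x-\xi)+F(x+\xi)-2F(\xi)\big)\dd\mu(\xi),\qquad\tilde u:=P-w+w(0,1).
\]
By \eqref{eq:mbounds} the integral converges at infinity, and $2\Delta^2w=\mu$.

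\emph{Step 2: Potential estimates.} We claim that for all $x=(x',y)$ and $R\ge1$
\begin{align}
\int_{\{|\xi_6|\le R\}}|x-\xi|^{-2}\dd\mu(\xi)&\le CM^{-2}e(R)R^2,\label{eq:pot1}\\
\int_{\{|\xi_6|\le2|y|+8\}}|x-\xi|^{-4}\dd\mu(\xi)&\le CM^{-1}.\label{eq:pot2}
\end{align}
By symmetry it suffices to consider $y\ge0$ and heights $z=\xi_6\ge1$. Write $r=|y-z|$.

The mean of $|x-\xi|^{-2}$ over the four-dimensional sphere at height $z$ is at most $C/(\rho^2+r^2)$. Let $\bar\rho:=\max_{[1,R]}\rho$. The left hand side of \eqref{eq:pot1} is then bounded by
\[
\frac CM\int_0^\infty\frac{\bar\rho^3}{\bar\rho^2+r^2}\dd r\le\frac{C\bar\rho^2}M,
\]
and \eqref{eq:pot1} follows from \eqref{eq:mbounds}.

The mean of $|x-\xi|^{-4}$ over the same sphere is at most $C\min(r^{-4},\rho^{-7/2}r^{-1/2})$. So the left hand side of \eqref{eq:pot2} is bounded by
\[
\frac CM\int_1^{2y+8}\Phi\Big(\frac{\rho(z)}r\Big)\frac{\mathrm{d}z}r,\qquad\Phi(t):=\min(t^3,t^{-1/2}).
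\]
Note that $\Phi\le1$ and $\int_0^\infty\Phi(t)\,t^{-1}\dd t<\infty$. Hence a range of $z$ contributes at most $C$ to the integral if on it $r$ is comparable to a constant, or $\rho$ is comparable to a constant, or $\rho^2$ is comparable to a constant multiple of $r$. Such ranges cover the domain of integration. Indeed, if $y\ge4$, then $r\asymp y$ for $z\le y/2$, and $\rho(z)\asymp\rho(y)$ for $z\ge y/2$. If $y\le4$, then $\rho^2\asymp(z-1)/M$, and we split at $r=\frac12|y-1|$ and $r=2|y-1|$. This proves \eqref{eq:pot2}.

From \eqref{eq:pot2} and \eqref{eq:mbounds} we get $|D^2w|\le C$. So $\tilde u\in\mathcal X$ for large $M$. Splitting the integral for $w$ at $|\xi_6|=2|x|$ and using \eqref{eq:pot1}, we also get
\begin{equation}\label{eq:wgrowth}
|w(x)|\le Ce(|x|)|x|^2\qquad\text{for }|x|\ge1 .
\end{equation}

The functions $\rho$ and $m$ depend continuously on $(u,\omega)$, and the tail bound in \eqref{eq:mbounds} is uniform. So $w$ depends continuously on $(u,\omega)$ as a distribution. Since $w(0)=0$, $\nabla w(0)=0$ and $|D^2w|\le C$, it does so in $C^1_{loc}$ as well. By the Schauder-Tychonoff theorem, the map $(u,\omega)\mapsto(\tilde u,\tilde\omega)$ has a fixed point. There we have $\varepsilon'=-3c_6m/y^4$, that is,
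\begin{equation}\label{eq:eps}
\varepsilon(y)=3c_6\int_y^\infty\frac{m(z)}{z^4}\dd z,\qquad\varepsilon(1)=1 .
\end{equation}

\emph{Step 3: The truncation in $g$ is inactive.} On the axis,
\begin{gather*}
w(0,y)=\frac{c_6}2\int_1^\infty m(z)\,k(y,z)\dd z,\\
k(y,z)=\frac1{\rho^2+(z-y)^2}+\frac1{\rho^2+(z+y)^2}-\frac2{\rho^2+z^2},
\end{gather*}
where $\rho=\rho(z)$. Since $\rho^2\le Cz^2/M$, Taylor's formula gives for $z\ge2|y|$
\[
\partial_y^2k=\frac{12}{z^4}\Big(1+O\Big(\frac1M+\frac{y^2}{z^2}\Big)\Big),\qquad k=\frac{6y^2}{z^4}\Big(1+O\Big(\frac1M+\frac{y^2}{z^2}\Big)\Big).
\]

Let $y\ge1$. The heights $z\le2y$ contribute $O(M^{-2}e(y)y^2)$ to $w(0,y)$, by \eqref{eq:pot1}. By \eqref{eq:mbounds}, both $y^2\int_{2y}^\infty mz^{-6}\dd z$ and $\varepsilon(y)-\varepsilon(2y)$ are $O(\delta e(y))$. Hence \eqref{eq:eps} yields
\[
w(0,y)=\varepsilon(y)y^2\big(1+O(M^{-1})\big).
\]
Moreover $\varepsilon(y)y^2\ge cy$ and $0\le1-\varepsilon(y)\le C\delta\log y$. It follows that
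\[
-u(0,y)=w(0,y)-w(0,1)=g_0(y)\big(1+O(M^{-1})\big)\qquad\text{for }y\ge2 .
\]

Now let $|y|\le2$. The heights $z\le8$ contribute $O(M^{-1})$ to $\partial_y^2w(0,y)$, by \eqref{eq:pot2}. The others contribute $2\varepsilon(8)+O(M^{-1})=2+O(M^{-1})$. As $w$ is even in $y$,
\[
-u(0,y)=(y^2-1)\big(1+O(M^{-1})\big)\qquad\text{for }|y|\le2 .
\]
Also $\varepsilon=1+O(M^{-1})$ on $[1,2]$. For large $M$ we conclude that $g(y)=-u(0,y)$ for all $y\ge1$, and that $u(0,y)>0$ for $|y|<1$.

\emph{Step 4: Conclusion.} By Step 3, the slices of $\mu=-2\Delta^2u$ are the measures $\nu_{u(\cdot,y)}$, for all $y\in\R$. Lemma \ref{lem:expansion} on each slice gives
\[
\D(u;\zeta)=\|\Delta\zeta\|^2+\V(u;\zeta)-\int\zeta\dd\mu\ge(1-CM^{-2})\|\Delta\zeta\|^2\ge0\qquad\forall\zeta\in C_0^\infty .
\]
So $u$ is a global minimizer, by Lemma \ref{lem:limit}. It satisfies $\Delta u\ge5M-C>0$, and
\[
\{u\le0\}=\{(x',y):|y|\ge1,\ |x'|\le\rho(|y|)\}
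\]
has two components. The asymptotics follow from \eqref{eq:wgrowth}, and $D^2P$ is subcritical by \eqref{eq:radial}. For $n>6$ we extend $u$ constantly in the additional variables. The slicing argument is unchanged.
\end{proof}

\section{Optimality Discussion and Closing Remarks}

\begin{remark}[Critical Forms with a Kernel]
Theorem \ref{thm:dim}(2) shows that some rate is needed in Theorem \ref{thm:main}(b). For positive definite critical $A$, case (a) takes the place of case (b). We have no classification for critical $A$ with nontrivial kernel. There \eqref{eq:strict} degenerates, and the proof of Lemma \ref{lem:cacc} breaks down.
\end{remark}

\begin{remark}[The Concave Side]
Global minimizers that are asymptotic to a nonzero form $P_A\le0$ are not covered by Theorems \ref{thm:main} and \ref{thm:dim}. They are not subharmonic, so they do not arise from the Navier problem. They may be relevant for Dirichlet boundary conditions.
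\end{remark}

\begin{remark}[Local Minimizers]
We have not proved that a minimizer in a bounded domain grows at most quadratically at a singular point. Our theorems describe its rescaled limits when these satisfy the stated hypotheses. In the other direction, \eqref{eq:strict} shows that if $\tau(D^2q)<1$, then $u_q$ is the unique minimizer for its own Dirichlet data in every bounded domain. This provides explicit nonradial counterparts of the solutions in \cite[Section 10]{Mu}.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:expansion}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
Dividing $h$ and $\zeta$ by $M$, we may assume that $M=1$. On a set where $|h|\ge c|x|^2$, the integrand of $\V(h;\zeta)$ vanishes unless $|\zeta|\ge c|x|^2$. By \eqref{eq:rellich}, such a set contributes at most
\[
c^{-2}\int\zeta^2|x|^{-4}\dd x\le C\|D^2\zeta\|^2 .
\]
This settles the case $H(0)\ge0$, in which $h\ge|x|^2/4$.

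If $H(0)<0$, a rescaling achieves $H(1)=0$. Then $|h|\ge c|x|^2$ outside the annulus $\{\frac12<|x|<2\}$, so only the annulus remains to be considered. For $\theta\in\partial B_1$ let $\zeta_\theta(r):=\zeta(r\theta)$ and $N(\theta):=\|\zeta_\theta\|_{C^1([1/2,2])}$. The one-dimensional Sobolev inequality and \eqref{eq:rellich} give $\int_{\partial B_1}N^2\dd\mathcal H^{k-1}\le C\|D^2\zeta\|^2$. It therefore suffices to show that
\[
\Big|\int_{1/2}^2\big(\chi_{\{H+\zeta_\theta>0\}}-\chi_{\{H>0\}}\big)r^{k-1}\dd r-\frac{\zeta_\theta(1)}{H'(1)}\Big|\le CN(\theta)^2 .
\]
If $N\le\frac1{10}$, then $H+\zeta_\theta$ is increasing on $[\frac12,2]$. Its only zero lies at $1-\zeta_\theta(1)/H'(1)+O(N^2)$, and the estimate follows. If $N>\frac1{10}$, the left hand side is at most $C(1+N)\le C'N^2$.
\end{proof}

\end{document}
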